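\documentclass[10pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{A direct approach to normalized solutions of the planar Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short and self-contained proofs of the existence theorems of Cingolani and Jeanjean for
\[
-\Delta u+\lambda u+\gamma\bigl(\log|\cdot|*u^2\bigr)u=a|u|^{p-2}u \quad\text{in }\R^2,
\qquad \int_{\R^2}u^2\,dx=c,
\]
with $\gamma>0$, over their full range of parameters. On the mass constraint, the energy is half the square of a Hilbert norm minus a weakly continuous functional, and a single averaging argument controls the translations. The global minimizer and the two solutions of the case $p>4$ then come from the direct method, without concentration-compactness, Palais-Smale sequences or the Pohozaev identity. Infinitely many radial solutions follow from a gradient iteration and the Borsuk-Ulam theorem.
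\end{abstract}

\section{Introduction}

Standing waves $\psi(x,t)=e^{-i\lambda t}u(x)$ of the planar Schr\"odinger-Poisson system
\[
i\psi_t-\Delta\psi+\gamma w\psi=a|\psi|^{p-2}\psi,\qquad \Delta w=2\pi|\psi|^2
\qquad\text{in }\R^2\times\R,
\]
with $w=\log|\cdot|*|\psi|^2$ and with mass $c>0$, correspond to the solutions of
\begin{equation}\label{prob}
-\Delta u+\lambda u+\gamma\bigl(\log|\cdot|*u^2\bigr)u=a|u|^{p-2}u \quad\text{in }\R^2,
\qquad \int_{\R^2}u^2\,dx=c.
\end{equation}
Here $\gamma,a\in\R$ and $p>2$ are given, while $u:\R^2\to\R$ and $\lambda\in\R$ are unknown.

Because the kernel grows at infinity, the energy is not finite on all of $H^1(\R^2)$. Stubbe \cite{St} and Cingolani and Weth \cite{CiWe} therefore worked in the space
\[
X=\Bigl\{u\in H^1(\R^2)\ \Big|\ |u|_*^2:=\int_{\R^2}\log(1+|x|)\,u^2\,dx<\infty\Bigr\}.
\]
The solutions of \eqref{prob} in $X$ are the critical points, on $S(c)=\{u\in X\mid \|u\|_2^2=c\}$, of
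\[
F(u)=\frac12A(u)+\frac\gamma4V(u)-\frac ap\,C(u),
\]
where
\[
A(u)=\|\nabla u\|_2^2,\qquad V(u)=\iint\log|x-y|\,u^2(x)u^2(y)\,dx\,dy,\qquad C(u)=\|u\|_p^p.
\]
This constrained problem was studied by Cingolani and Jeanjean \cite{CiJe}. Our aim is to simplify the proofs of their three main theorems for $\gamma>0$, which are Theorems 1.1--1.3 both there and here. Let $K_{GN}$ be the best constant in the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_p^p\le K_{GN}\,\|u\|_2^2\,\|\nabla u\|_2^{p-2},\qquad u\in H^1(\R^2).
\end{equation}
The first theorem concerns global minimizers.

\begin{thm}\label{T1}
Let $\gamma>0$ and $p>2$. Suppose that either (i) $a\le0$, or (ii) $a>0$ and $p<4$, or (iii) $a>0$, $p=4$ and $c<2/(aK_{GN})$. Then $m=\inf_{S(c)}F$ is finite, and every minimizing sequence, after translations and extraction of a subsequence, converges in $X$ to a minimizer.
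\end{thm}

When $a>0$ and $p>4$, the functional $F$ is unbounded from below on $S(c)$, and one uses the dilations $u^t(x)=t\,u(tx)$, $t>0$, which preserve $S(c)$. For $u\in S(c)$, a change of variables gives the \emph{fiber map}
\begin{equation}\label{fiber}
g_u(t):=F(u^t)=\frac{t^2}2A(u)-\frac{\gamma c^2}4\log t-\frac ap\,t^{p-2}C(u)+\frac\gamma4V(u).
\end{equation}
Set
\[
Q(u)=g_u'(1)=A(u)-a\frac{p-2}p\,C(u)-\frac{\gamma c^2}4,\qquad
\Lambda(c)=\{u\in S(c)\mid Q(u)=0\}.
\]
Let $\Lambda^+(c)$, $\Lambda^0(c)$ and $\Lambda^-(c)$ be the parts of $\Lambda(c)$ where $g_u''(1)$ is positive, zero and negative, respectively, and put
\[
\gamma^\pm(c)=\inf_{\Lambda^\pm(c)}F,\qquad
c_0=2\left[\frac{p\,(p-4)^{\frac{p-4}2}}{(p-2)^{\frac p2}\,a\,\gamma^{\frac{p-4}2}K_{GN}}\right]^{\frac1{p-3}}.
\]
The central result is the following.

\begin{thm}\label{T2}
Suppose that $\gamma>0$, $a>0$, $p>4$ and $c<c_0$. Then $\Lambda^0(c)$ is empty. For each sign, $\Lambda^\pm(c)$ is nonempty, and $\gamma^\pm(c)$ is attained at some $u^\pm\in\Lambda^\pm(c)$ which is a critical point of $F$ on $S(c)$.
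\end{thm}

The same assumptions yield many more solutions.

\begin{thm}\label{T3}
Under the assumptions of Theorem \ref{T2}, each of the sets $\Lambda^+(c)$ and $\Lambda^-(c)$ contains a sequence $(u_n)$ of radial critical points of $F$ on $S(c)$ such that $F(u_n)\to+\infty$.
\end{thm}

The divergence of the energies is not stated in \cite{CiJe}; it comes with our proof.

In \cite{CiJe}, compactness rests on a concentration argument and on several lemmas from \cite{CiWe}. For Theorem \ref{T2}, Palais-Smale sequences lying in $\Lambda^\pm(c)$ are then built from Ghoussoub's minimax principle \cite{Gh}, following \cite{BaSo}. Their convergence is deduced from a Pohozaev identity, which in turn needs regularity and the asymptotics of the potential. Later work treats exponential nonlinearities \cite{AlBoMi,SuYaZh} and coupled equations \cite{LiWeZe}. The recent paper \cite{LiWeZe} reworks the compactness step, but it still uses a concentration lemma, a minimax principle and a Pohozaev identity.

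We replace all of this by three observations.
\begin{enumerate}
\item On $S(c)$, the functional $V$ equals $2c|u|_*^2$ up to a weakly continuous term (Lemma \ref{split}). Lower semicontinuity and strong convergence then reduce to properties of a Hilbert norm.
\item The long range part of $V(u)$ is $c$ times an average of $|u(\cdot+y)|_*^2$ over $y$. Hence it controls the weighted norm of some translate of $u$ (Lemma \ref{bound}).
\item The two critical values of $g_u$ are a minimum and a maximum over complementary half-lines (Lemma \ref{fibers}). This lets us compare a minimizing sequence on $\Lambda^\pm(c)$ with a dilation of its weak limit.
\end{enumerate}
Besides \eqref{GN} and basic calculus in Sobolev spaces, we use only Rellich's theorem and, for Theorem \ref{T3}, the Borsuk-Ulam theorem.

Several of the ideas have earlier sources. Writing the planar Newton potential as a linear logarithmic potential plus a better remainder is due to Masaki \cite{Ma}, who used it for the Cauchy problem; Lemma \ref{split} is a symmetric, variational form of his decomposition. The averaging in Lemma \ref{bound} is an elementary device; see \cite{CaDePa} for a related tightness argument, and \cite{ChTa} for an estimate of the type \eqref{even} under symmetry. The threshold $c_0$, the sets $\Lambda^\pm(c)$, the functionals $I^\pm$ below and the formula for their derivative are taken from \cite{CiJe}, which builds on \cite{Ta,So,BaSo}. Minimizing first and proving criticality afterwards is familiar from the Nehari method \cite{SzWe}; see also \cite{BiMe,LiMeZe}. The proof of Theorem \ref{T3} is the classical Lusternik-Schnirelmann argument in a reduced form.

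Section \ref{S2} contains the two facts we need about the logarithmic term. Section \ref{S3} proves Theorems \ref{T1}--\ref{T3}. Section \ref{S4}, which is independent of the rest, explains why we do not treat the statements of \cite{CiJe} for $\gamma<0$.

\begin{notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $(\cdot,\cdot)_2$ for the scalar product of $L^2(\R^2)$, and $\wto$ for weak convergence in $X$. We set
\[
\omega(x)=\log(1+|x|),\qquad \ell(x)=\log\bigl(1+1/|x|\bigr),\qquad
\kappa=\frac{\gamma c^2}4,\qquad b=a\,\frac{p-2}p .
\]
The letter $M$ denotes positive constants which may change from line to line.
\end{notation}

\section{Preliminary results}\label{S2}

In this section $\gamma>0$, $c>0$, $a\in\R$ and $p>2$. We have $\log|x|=\omega(x)-\ell(x)$, and $\ell\in L^3(\R^2)$. The weight $\omega$ is even and subadditive, so that
\begin{equation}\label{sub}
|\omega(x)-\omega(y)|\le\omega(x-y)\le\omega(x)+\omega(y).
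\end{equation}
In particular, translations map $X$ into itself and leave $F$ unchanged. We equip $X$ with the Hilbert norm
\[
\|u\|_X^2=A(u)+\|u\|_2^2+\gamma c\,|u|_*^2,
\]
which is equivalent to the one in \cite{CiJe}, and we write $\langle\cdot,\cdot\rangle$ for its scalar product. Let $Y$ be the Banach space defined by the norm
\[
\|u\|_Y=\|(1+\omega)^{1/4}u\|_2+\|u\|_3+\|u\|_p .
\]
The embedding $X\subset Y$ is compact. Indeed, if $u_n\wto0$, then $u_n\to0$ in $L^2_{loc}(\R^2)$ by Rellich's theorem, while
\[
\int_{|x|>R}(1+\omega)^{1/2}u_n^2\,dx\le M\bigl(1+\log(1+R)\bigr)^{-1/2}.
\]
So the first term of $\|u_n\|_Y$ tends to $0$, and the other two follow by \eqref{GN} with exponents $3$ and $p$.

We call a functional \emph{regular} if it is of class $C^2$ and is bounded, together with its first two derivatives, on bounded sets. Continuous polynomials are regular, and so is $C$ on $L^p(\R^2)$, since $p>2$.

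\begin{lem}\label{split}
The functionals $A$, $C$ and $V$ are regular on $X$, and there is a regular functional $N$ on $Y$ such that
\begin{equation}\label{F=}
F(u)=\tfrac12\|u\|_X^2-N(u)\qquad\text{for all }u\in S(c).
\end{equation}
Consequently, if $u_n\in S(c)$ and $u_n\wto u$, then $u\in S(c)$ and $F(u)\le\liminf F(u_n)$. If in addition $F(u_n)\to F(u)$, then $u_n\to u$ in $X$.
\end{lem}

\begin{proof}
Put $k(x,y)=\omega(x)+\omega(y)-\log|x-y|$. By \eqref{sub},
\[
0\le k(x,y)\le2\min\{\omega(x),\omega(y)\}+\ell(x-y)\le2\sqrt{\omega(x)\omega(y)}+\ell(x-y).
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\iint\ell(x-y)|f(x)||h(y)|\,dx\,dy\le\|\ell\|_3\|f\|_{3/2}\|h\|_1 .
\end{equation}
Therefore
\[
\iint k(x,y)\,|u_1u_2|(x)\,|u_3u_4|(y)\,dx\,dy\le M\prod_{i=1}^4\|u_i\|_Y,
\]
and $W(u)=\iint k(x,y)u^2(x)u^2(y)\,dx\,dy$ is a continuous quartic form on $Y$. By the definition of $k$,
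\[
V(u)=2\|u\|_2^2\,|u|_*^2-W(u)\qquad\text{for }u\in X.
\]
This proves the regularity of $V$, and \eqref{F=} with $N=\frac c2+\frac\gamma4W+\frac apC$.

If $u_n\wto u$, then $u_n\to u$ in $Y$, so $u\in S(c)$ and $N(u_n)\to N(u)$. The last assertions follow from \eqref{F=}, because a Hilbert norm is weakly lower semicontinuous, and weak convergence with convergence of the norms is strong convergence.
\end{proof}

\begin{lem}\label{bound}
Let $Z\subset S(c)$, and suppose that for some $\varepsilon>0$
\begin{equation}\label{H}
\tfrac12A(u)-\tfrac ap\,C(u)\ge\varepsilon A(u)-M\qquad\text{for all }u\in Z.
\end{equation}
Then $F$ is bounded from below on $Z$. For each $d\in\R$ there is $R>0$ such that every $u\in Z$ with $F(u)\le d$ has a translate of norm at most $R$ in $X$. If $u$ is radial, then $\|u\|_X\le R$.
\end{lem}

\begin{proof}
As in \cite{CiWe}, write $V=V_1-V_2$, where $V_1\ge0$ and $V_2\ge0$ have the kernels $\omega(x-y)$ and $\ell(x-y)$. By \eqref{holder} and \eqref{GN} with exponent $3$, we have $V_2(u)\le c\|\ell\|_3\|u\|_3^2\le MA(u)^{1/3}$ on $S(c)$. Hence, on $Z$,
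\[
F(u)\ge\varepsilon A(u)-MA(u)^{1/3}-M+\tfrac\gamma4V_1(u).
\]
So $F$ is bounded from below, and $F(u)\le d$ bounds both $A(u)$ and $V_1(u)$. Now
\[
V_1(u)=\int_{\R^2}|u(\cdot+y)|_*^2\;u^2(y)\,dy,
\]
and $u^2/c$ is a probability density. Thus $|u(\cdot+y)|_*^2\le V_1(u)/c$ for some $y\in\R^2$.

If $u$ is radial, it is even. Since $\omega(x)\le\omega(2x)\le\omega(x-y)+\omega(x+y)$, we get
\begin{equation}\label{even}
c\,|u|_*^2\le\iint\bigl(\omega(x-y)+\omega(x+y)\bigr)u^2(x)u^2(y)\,dx\,dy=2V_1(u),
\end{equation}
so that no translation is needed.
\end{proof}

\section{The case $\gamma>0$}\label{S3}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{GN}, on $S(c)$ we have
\[
\tfrac12A(u)-\tfrac ap\,C(u)\ge\tfrac12A(u)-\tfrac1p\max\{a,0\}\,K_{GN}\,c\,A(u)^{\frac{p-2}2}.
\]
In each of the cases (i)--(iii), this gives \eqref{H} with $Z=S(c)$. By Lemma \ref{bound}, $m$ is finite and any minimizing sequence is bounded in $X$ after translations. Along a subsequence, $u_n\wto u$. By Lemma \ref{split}, $u\in S(c)$ and $F(u)\le m$. Hence $F(u)=m=\lim F(u_n)$, and the same lemma gives $u_n\to u$ in $X$. \qed

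\subsection{Projections onto $\Lambda^\pm(c)$}

For the rest of Section \ref{S3}, we assume $a>0$, $p>4$ and $c<c_0$, and we set
\[
k_0=\frac{p-2}{p-4}\,\kappa .
\]

\begin{lem}\label{fibers}
For $u\in S(c)$, the map $g_u$ has exactly two critical points $s_u^+<s_u^-$. They satisfy $g_u''(s_u^+)>0>g_u''(s_u^-)$ and $A(u^{s_u^+})<k_0<A(u^{s_u^-})$. Moreover,
\begin{equation}\label{minmax}
g_u(s_u^+)=\min\{g_u(t)\mid A(u^t)\le k_0\},\qquad
g_u(s_u^-)=\max\{g_u(t)\mid A(u^t)\ge k_0\}.
\end{equation}
In particular $\Lambda^0(c)=\emptyset$, and $u^t\in\Lambda^\pm(c)$ if and only if $t=s_u^\pm$.
\end{lem}

\begin{proof}
By \eqref{fiber}, $g_u'(t)=Q(u^t)/t=t\,q(\log t)$, where
\begin{equation}\label{q}
q(\tau)=A(u)-\kappa e^{-2\tau}-b\,C(u)\,e^{(p-4)\tau}.
\end{equation}
The function $q$ is strictly concave and tends to $-\infty$ as $\tau\to\pm\infty$. Define $t_0$ by $A(u^{t_0})=t_0^2A(u)=k_0$. From \eqref{GN} and the definition of $c_0$,
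\[
Q(u^{t_0})\ge k_0-\kappa-bK_{GN}\,c\,k_0^{\frac{p-2}2}
=\frac{2\kappa}{p-4}\Bigl(1-(c/c_0)^{p-3}\Bigr)>0 .
\]
So $q$ has exactly two zeros, one on each side of $\log t_0$, with $q'>0$ at the first and $q'<0$ at the second. It follows that $g_u$ has two nondegenerate critical points $s_u^+<t_0<s_u^-$, increases between them and decreases elsewhere. This gives \eqref{minmax}. The last assertion follows from $g_{u^t}(s)=g_u(ts)$.
\end{proof}

For $u\in X\setminus\{0\}$, put $v=\sqrt c\,u/\|u\|_2$ and define
\[
\pi^\pm(u)=v^{s_v^\pm}\in\Lambda^\pm(c),\qquad I^\pm(u)=F\bigl(\pi^\pm(u)\bigr).
\]
The map $\pi^\pm$ is odd, preserves radial symmetry, and is the identity on $\Lambda^\pm(c)$.

\begin{lem}\label{reduced}
The map $\pi^\pm$ is continuous and $I^\pm$ is of class $C^2$ on $X\setminus\{0\}$. The first two derivatives of $I^\pm$ are bounded on bounded subsets of $\{u\in X\mid\|u\|_2\ge\sqrt c/2\}$. For $u\in\Lambda^\pm(c)$ and $\varphi\in X$,
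\begin{equation}\label{dI}
dI^\pm(u)[\varphi]=dF(u)\bigl[\varphi-c^{-1}(u,\varphi)_2\,u\bigr].
\end{equation}
Thus $u\in\Lambda^\pm(c)$ is a critical point of $F$ on $S(c)$ if and only if $dI^\pm(u)=0$.
\end{lem}

\begin{proof}
Replace $(A(u),C(u))$ in \eqref{q} by a pair $(\alpha,\beta)\in(0,\infty)^2$, and let $D$ be the open set of pairs for which $q$ takes a positive value. On $D$ the two zeros of $q$ are simple, hence smooth in $(\alpha,\beta)$ by the implicit function theorem. The previous proof shows that $D$ contains
\[
\Gamma=\bigl\{(\alpha,\beta)\in(0,\infty)^2\mid\beta\le K_{GN}\,c\,\alpha^{\frac{p-2}2}\bigr\}.
\]
Therefore $s_v^\pm$ is a smooth function of $(A(v),C(v))\in\Gamma$. By \eqref{fiber},
\[
I^\pm(u)=g_v(s_v^\pm)=H^\pm\bigl(A(v),C(v)\bigr)+\tfrac\gamma4V(v)
\]
with $H^\pm$ smooth on $D$, so $I^\pm$ is of class $C^2$. When we differentiate $g_v(s_v^\pm)$ at $u\in\Lambda^\pm(c)$, the term containing the derivative of $s_v^\pm$ is multiplied by $g_u'(1)=0$. Since $g_v(1)=F(v)$, what remains is \eqref{dI}.

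A bounded subset of $S(c)$ is relatively compact in $Y$, and its closure there does not contain $0$. So $C$ is bounded away from zero on it, and $(A,C)$ stays in a compact subset of $\Gamma$. The bounds on the derivatives now follow from the chain rule and Lemma \ref{split}.

Finally, $\omega(x/t)\le\omega(x)+\log(1+1/t)$ shows that the linear maps $u\mapsto u^t$ are bounded on $X$, locally uniformly in $t$. As $C_c^\infty(\R^2)$ is dense in $X$, the map $(t,u)\mapsto u^t$ is continuous, and so is $\pi^\pm$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Lemma \ref{fibers} shows that $\Lambda^0(c)=\emptyset$ and $\Lambda^\pm(c)\ne\emptyset$. On $\Lambda(c)$ we have $bC(u)=A(u)-\kappa$, whence
\[
\frac12A(u)-\frac ap\,C(u)=\frac{p-4}{2(p-2)}A(u)+\frac\kappa{p-2}.
\]
So Lemma \ref{bound} applies to $Z=\Lambda(c)$, and $\gamma^\pm(c)$ is finite. Fix a sign and take a minimizing sequence $(u_n)\subset\Lambda^\pm(c)$. Translations preserve $\Lambda^\pm(c)$, so we may assume that $u_n\wto u\in S(c)$. Put $s=s_u^\pm$ and $u^\pm=u^s\in\Lambda^\pm(c)$.

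For the sign $+$, we have $A(u)\le\liminf A(u_n)\le k_0$. Then \eqref{minmax} for $u$ and Lemma \ref{split} give
\[
F(u^+)\le F(u)\le\lim F(u_n)=\gamma^+(c).
\]

For the sign $-$, we have $u_n^s\wto u^-$, so $\liminf A(u_n^s)\ge A(u^-)>k_0$. Since $s_{u_n}^-=1$, \eqref{minmax} for $u_n$ gives $F(u_n^s)\le F(u_n)$ for large $n$. By Lemma \ref{split},
\[
F(u^-)\le\liminf F(u_n^s)\le\lim F(u_n)=\gamma^-(c).
\]

In both cases $F(u^\pm)=\gamma^\pm(c)$. Since $I^\pm\ge\gamma^\pm(c)=I^\pm(u^\pm)$ on the open set $X\setminus\{0\}$, we have $dI^\pm(u^\pm)=0$. By Lemma \ref{reduced}, $u^\pm$ is a critical point of $F$ on $S(c)$. \qed

\begin{remark}
By \eqref{minmax}, $F(u)\ge I^+(u)\ge\gamma^+(c)$ whenever $u\in S(c)$ and $A(u)\le k_0$. Since $A(u^+)<k_0$, this recovers the description of $u^+$ in \cite{CiJe} as a local minimizer.
\end{remark}

\subsection{Proof of Theorem \ref{T3}}

Fix a sign and write $I=I^\pm$, $\pi=\pi^\pm$. Let $G$ be the gradient of $I$ in $X$; it is continuous and odd. Since $I$ and $\langle\cdot,\cdot\rangle$ are invariant under rotations, $G(u)$ is radial whenever $u$ is. By Lemma \ref{bound}, the sets
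\[
\Sigma^d=\{u\in\Lambda^\pm(c)\mid u\text{ is radial and }F(u)\le d\}
\]
are bounded in $X$. Suppose that the theorem fails. By Lemma \ref{reduced}, there is then $d_0$ such that $G(u)\ne0$ for all radial $u\in\Lambda^\pm(c)$ with $F(u)\ge d_0$. Increasing $d_0$, we may assume that $\Sigma^{d_0}\ne\emptyset$.

\medskip
\noindent\emph{Step 1: for each $d>d_0$ there is $\delta>0$ such that $\|G(u)\|_X\ge\delta$ for all $u\in\Sigma^d$ with $F(u)\ge d_0$.}
Otherwise there are such points $u_n$ with $G(u_n)\to0$ and $u_n\wto u$. The vector
\[
\varphi_n=u_n-u-c^{-1}(u_n,u_n-u)_2\,u_n
\]
is tangent to $S(c)$ at $u_n$. Since $u_n\to u$ in $Y$, we have $\varphi_n\to0$ in $Y$ and $\varphi_n-(u_n-u)\to0$ in $X$. By \eqref{dI} and \eqref{F=},
\[
o(1)=\langle G(u_n),u_n-u\rangle=\langle u_n,\varphi_n\rangle-dN(u_n)[\varphi_n]=\langle u_n,u_n-u\rangle+o(1).
\]
Hence $u_n\to u$ in $X$. By continuity, $u=\pi(u)\in\Sigma^d$, $F(u)\ge d_0$ and $G(u)=0$, contrary to the choice of $d_0$.

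\medskip
\noindent\emph{Step 2: for each $d>d_0$ there is an odd continuous map $\eta:\Sigma^d\to\Sigma^{d_0}$.}
By Lemma \ref{reduced}, $G$ is bounded on $\Sigma^d$. So for small $\tau>0$, the segments from $u\in\Sigma^d$ to $u-\tau G(u)$ lie in a fixed bounded subset of $\{\|\cdot\|_2\ge\sqrt c/2\}$, where $\|d^2I\|\le L$ for some $L>0$. Fix such a $\tau\le1/L$ and set $T(u)=\pi\bigl(u-\tau G(u)\bigr)$. Taylor's formula gives
\[
F(T(u))=I\bigl(u-\tau G(u)\bigr)\le F(u)-\tfrac\tau2\|G(u)\|_X^2\qquad\text{for }u\in\Sigma^d.
\]
Thus $T$ is an odd continuous map of $\Sigma^d$ into itself which does not increase $F$. By Step 1, it lowers $F$ by at least $\tau\delta^2/2$ wherever $F\ge d_0$. We take $\eta=T^n$ with $n\tau\delta^2/2>d-d_0$.

\medskip
\noindent\emph{Step 3: conclusion.}
The set $\Sigma^{d_0}$ is relatively compact in $L^2(\R^2)$. It is therefore covered by finitely many $L^2$-balls of radius $\sqrt c$ with centers $e_1,\dots,e_j\in S(c)$. If $u\in S(c)$ lies in the $i$-th ball, then $(u,e_i)_2\ge c/2$. Hence the linear map
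\[
P(u)=\bigl((u,e_1)_2,\dots,(u,e_j)_2\bigr)\in\R^j
\]
has no zero on $\Sigma^{d_0}$. Let $E$ be the unit sphere of a $(j+1)$-dimensional space of radial functions in $X$. Since $\pi(E)$ is compact, it lies in $\Sigma^d$ for some $d>d_0$. Then $P\circ\eta\circ\pi:E\to\R^j$ is odd, continuous and nowhere zero. This contradicts the Borsuk-Ulam theorem, by which every odd continuous map from the $j$-dimensional sphere to $\R^j$ has a zero. \qed

\section{The case $\gamma<0$}\label{S4}

The introduction of \cite{CiJe} contains two further theorems, both for $\gamma<0$. Theorem 1.4 there excludes solutions when $a\le0$. It follows at once from the Pohozaev identity, and we have nothing to add to it.

Theorem 1.5 there concerns $2<p<4$ and the constants
\[
K_2=\frac{2^{p-3}\,p}{K_{GN}\,(p-2)^{\frac p2}(4-p)^{\frac{4-p}2}},\qquad K_1=2^{-\frac{4-p}2}K_2 .
\]
It asserts the existence of critical points in $\Lambda^\pm(c)$ when $K_1<a\,|\gamma|^{\frac{p-4}2}c^{p-3}<K_2$. With these constants, which are those of the January 2019 arXiv version, the assertion cannot hold.

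\begin{lem}
If $\gamma<0$, $2<p<4$ and $0<a<K_2|\gamma|^{\frac{4-p}2}c^{3-p}$, then $\Lambda(c)=\emptyset$.
\end{lem}

\begin{proof}
Let $\theta=(p-2)/2\in(0,1)$. For $u\in S(c)$, the weighted arithmetic-geometric mean inequality and \eqref{GN} give
\[
Q(u)=A(u)+|\kappa|-bC(u)\ge
\Bigl[\theta^{-\theta}\Bigl(\frac{|\kappa|}{1-\theta}\Bigr)^{1-\theta}-bK_{GN}\,c\Bigr]A(u)^\theta .
\]
The bracket equals $\frac{p-2}pK_{GN}\,c\,\bigl(K_2|\gamma|^{\frac{4-p}2}c^{3-p}-a\bigr)$, which is positive.
\end{proof}

The discrepancy comes from the constant $\tilde K_1$ in the proof of \cite[Lemma 4.1]{CiJe}, which in that version is too large by a factor of $2$. It has no bearing on Theorems \ref{T1}--\ref{T3}.

\end{document}
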